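# A short proof that PLA is large

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ proved that every measurable function on the circle becomes, after a uniformly small continuous perturbation, the sum of an almost everywhere convergent power series. We give a short self-contained proof, based on the binomial formula and the boundedness of the Fresnel integral. Changing one constant and integrating by parts a few more times gives their $C^k$ density theorem. One further lemma gives their refinement with a uniformly convergent negative part.

## 1. Introduction

Identify $\mathbb T=\mathbb R/\mathbb Z$ with $[0,1)$. Write $e(t)=e^{2\pi it}$, and let $|E|$ denote Lebesgue measure. A function $g$ belongs to $\mathrm{PLA}$ if
$$g(x)=\sum_{n\ge0}b_n\,e(nx)\qquad\text{for almost every }x,$$
for some coefficients $b_n$, which need not be Fourier coefficients. The main theorem of Kozma and Olevskiĭ's paper *Is PLA large?* is the following.

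**Theorem A** ([5, Theorem 2]). *For every measurable $f:\mathbb T\to\mathbb C$ and every $\varepsilon>0$ there is a decomposition*
$$f=g+h,\qquad g\in\mathrm{PLA},\quad h\in C(\mathbb T),\quad \|h\|_\infty<\varepsilon .$$

That paper also contains a smooth companion and a stronger form.

**Theorem B** ([5, Theorem 1]). *For every $k\ge0$, the space $\mathrm{PLA}\cap C^k(\mathbb T)$ is dense in $C^k(\mathbb T)$.*

**Theorem C** ([5, Theorem 2′]). *Let $f:\mathbb T\to\mathbb C$ be measurable and let $\varepsilon>0$. Then $f$ is almost everywhere the sum of a series $\sum_{n\in\mathbb Z}b_ne(nx)$ whose negative part converges uniformly and has all its partial sums bounded by $\varepsilon$.*

In general the perturbation in Theorem A cannot be made Hölder continuous [6]. We do not discuss the separate results of [5] on Baire category and Wiener measure.

### Previous proofs

The only proof of Theorem A that I know is the one in [5]. It imports two tools from [3]:

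- an analytic polynomial without constant term that is close to $1$ in measure and has uniformly small coefficients, built from an outer function, a partition of unity and a separation of spectra;
- a maximal inequality for "special products" $p(t)q(rt)$.

It then passes through three approximation lemmas and an induction in the metric of convergence in measure. Charpentier, Espoullier and Zarouf [1] recently gave a short proof of a lemma containing the first tool, using Mergelyan's theorem, powers of Blaschke products and van der Corput's lemma. Their lemma does not control partial sums, so it replaces only that step.

In [5], Theorem B is deduced from the existence of a smooth function in $\mathrm{PLA}\setminus H^2$. Such a function was constructed in [4] from harmonic functions associated with a random Cantor set. The proof of Theorem C is sketched in [5] and uses another lemma from [3].

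### What is new

The theorems are due to Kozma and Olevskiĭ; the contribution here is the proof. For a smooth function $\varphi$ and $z=e(5^Mt^2+\alpha)$, we write
$$\varphi=\varphi\cdot\big(1-(1-z)^M\big)+\varphi\cdot(1-z)^M .$$
The first term is almost analytic, and its partial sums are small off the support of $\varphi$. The second term is negligible on a fixed proportion of that support. Iterating exhausts the support.

This identity replaces both imported tools and the three approximation lemmas. The proof needs no complex analysis, no Runge-type approximation, no special products and no separation of spectra. Apart from calculus and basic measure theory, it uses only Lusin's theorem. It also removes the dependence of Theorem B on [4].

Section 2 is the entire proof of Theorem A. Sections 3 and 4 prove Theorems B and C.

**Borrowed ideas.** Controlling partial sums only off the support is the strategy of [5], and it rests on Riemann's localization principle. Multiplication by a rapidly oscillating function of mean zero is Menshov's technique, as developed in [7, 8]. Flattening Fourier coefficients by a curved phase is classical, and [1] composes a polynomial with such a phase for that purpose.

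## 2. Proof of Theorem A

Let $\mathcal D$ be the space of smooth functions with compact support in $(0,1)$. We regard them also as functions on $\mathbb T$. For $u\in C^\infty(\mathbb T)$ put
$$S_Nu(x)=\sum_{n=0}^N\hat u(n)e(nx),\qquad u_+=\lim_{N\to\infty} S_Nu,\qquad u_-=u-u_+,\qquad u^*=\sup_{N\ge0}|S_Nu| .$$
Put $\chi_\mu(t)=e(\mu t^2)$. If $\varphi\in\mathcal D$, then $\varphi\chi_\mu\in\mathcal D$.

The Fresnel integrals $\int_a^be(t^2)\,dt$ are bounded uniformly in $a$ and $b$. Completing the square, rescaling and integrating by parts therefore gives
$$\Big|\int_a^bw(t)\,e(\mu t^2+\xi t)\,dt\Big|\le \frac{C}{\sqrt\mu}\Big(|w(b)|+\int_a^b|w'|\Big)\tag{1}$$
for all $w\in C^1[a,b]$, $\mu>0$ and $\xi\in\mathbb R$, with an absolute constant $C$.

**Lemma 1.** *Fix $\varphi\in\mathcal D$ and $x\in\mathbb T\setminus\operatorname{supp}\varphi$. For $\mu\ge1$,*
$$\|(\varphi\chi_\mu)_-\|_\infty=O(\mu^{-1}),\qquad(\varphi\chi_\mu)^*(x)=O(\mu^{-1/2}).$$

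*Proof.* For $n\ge1$ we have
$$\widehat{\varphi\chi_\mu}(-n)=\int_0^1\varphi(t)\,e\big((\mu+n)q(t)\big)\,dt,\qquad q(t)=\frac{\mu t^2+nt}{\mu+n}.\tag{2}$$
Here $q'(t)\ge t$ is bounded away from $0$ on $\operatorname{supp}\varphi$, and $q''$ is a constant in $[0,2]$. Two integrations by parts show that (2) is $O((\mu+n)^{-2})$, uniformly in $\mu$ and $n$. Summing over $n$ gives the first estimate.

For the second estimate, sum the geometric series:
$$S_N(\varphi\chi_\mu)(x)=\int_0^1\frac{\varphi(t)}{1-e(x-t)}\;e(\mu t^2)\,\Big(1-e\big((N+1)(x-t)\big)\Big)\,dt .$$
The fraction is a smooth function of $t$ that does not depend on $N$ or $\mu$. Apply (1) to each of the two terms. ∎

**Lemma 2.** *There is a constant $c\in(0,1)$ with the following property. If $\varphi\in\mathcal D$ has support $K$ and $\delta>0$, then*
$$\varphi=u_++h+\psi,$$
*where $u,\psi\in\mathcal D$, $h\in C^\infty(\mathbb T)$, and*

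- (a) $\operatorname{supp}\psi\subset K$ *and* $|\operatorname{supp}\psi|\le(1-c)|K|$;
- (b) $\|h\|_\infty<\delta$;
- (c) $|\{x\notin K:u^*(x)>\delta\}|<\delta$.

*Proof.* Fix $\eta\in C^\infty(\mathbb T)$ that equals $1$ on an open arc $J\ni 0$ and is supported where $|1-e(s)|\le\frac12$. Put $c=|J|$.

Let $M$ be a large integer, and put
$$F(s)=(1-e(s))^M,\qquad\sigma(t)=5^Mt^2+\alpha\pmod 1 .$$
By Fubini's theorem, the mean of $|\{t\in K:\sigma(t)\in J\}|$ over $\alpha\in\mathbb T$ is $c|K|$. Choose $\alpha=\alpha(M)$ so that this measure is at least $c|K|$. Now split
$$\varphi=\underbrace{\varphi\cdot(1-F)\circ\sigma}_{u}\;+\;\underbrace{\varphi\cdot(\eta F)\circ\sigma}_{v}\;+\;\underbrace{\varphi\cdot\big((1-\eta)F\big)\circ\sigma}_{\psi},$$
and put $h=u_-+v$.

The function $\psi$ vanishes on the open set $\{\sigma\in J\}$, which gives (a). By the choice of $\eta$, we have $\|v\|_\infty\le2^{-M}\|\varphi\|_\infty$.

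By the binomial formula, $u$ is a linear combination of the functions $\varphi\chi_\mu$ with $\mu=5^Ml$, $1\le l\le M$. The moduli of the coefficients add up to less than $2^M$. Lemma 1 therefore gives
$$\|u_-\|_\infty=O\big((2/5)^M\big),\qquad u^*(x)=O\big((2/\sqrt5)^M\big)\quad\text{for each }x\notin K .$$
So as $M\to\infty$, $h\to0$ uniformly, and $u^*\to0$ on $\mathbb T\setminus K$ pointwise and hence in measure. Thus (b) and (c) hold for large $M$. ∎

**Proposition 3.** *Suppose that $f=\sum_{j\ge1}f_j$ almost everywhere, where $f_j\in\mathcal D$ and $\sum_j|\operatorname{supp}f_j|<\infty$. Then for every $\varepsilon>0$ there is $h\in C(\mathbb T)$ with $\|h\|_\infty<\varepsilon$ and $f-h\in\mathrm{PLA}$.*

*Proof.* Start with $\psi_0=0$. For $j=1,2,\dots$ apply Lemma 2 to $\psi_{j-1}+f_j$, with $\delta=2^{-j}\varepsilon$, to get
$$\psi_{j-1}+f_j=(u_j)_++h_j+\psi_j.\tag{3}$$
Then $h=\sum_j h_j$ is continuous and $\|h\|_\infty<\varepsilon$.

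Let $K_j=\operatorname{supp}(\psi_{j-1}+f_j)$. By (a),
$$|K_{j+1}|\le(1-c)|K_j|+|\operatorname{supp}f_{j+1}|,$$
so $\sum_j|K_j|<\infty$. By (c) and the Borel–Cantelli lemma, almost every $x$ satisfies
$$x\notin K_j\quad\text{and}\quad u_j^*(x)\le2^{-j}\varepsilon\qquad\text{for all large }j.\tag{4}$$
At such a point $\psi_j(x)=0$ for large $j$, and $\sum_ju_j^*(x)<\infty$. Summing (3) thus gives $f-h=\sum_j(u_j)_+$ almost everywhere.

Since $|\hat u_j(n)|\le2u_j^*(x)$ for $n\ge0$, the sums $b_n=\sum_j\hat u_j(n)$ converge. At every point satisfying (4), dominated convergence gives
$$\sum_{n=0}^Nb_ne(nx)=\sum_jS_Nu_j(x)\longrightarrow\sum_j(u_j)_+(x)\qquad(N\to\infty).$$
Hence $f-h\in\mathrm{PLA}$. ∎

**Proof of Theorem A.** By Lusin's theorem there are continuous functions $g_j$, compactly supported in $(0,1)$, with $|\{g_j\ne f\}|<2^{-j}$. Put $g_0=0$ and $d_j=g_j-g_{j-1}$. Then $f=\sum_j d_j$ almost everywhere, and the open sets $\{d_j\neq0\}$ have summable measures.

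By cutting off and mollifying, choose $f_j\in\mathcal D$ supported in $\{d_j\ne0\}$ with $\|d_j-f_j\|_\infty<2^{-j-1}\varepsilon$. Then
$$f=\sum_jf_j+r\quad\text{a.e.},\qquad r=\sum_j(d_j-f_j)\in C(\mathbb T),\qquad\|r\|_\infty<\varepsilon/2.\tag{5}$$
Apply Proposition 3 to $\sum_j f_j$ with $\varepsilon/2$, and add $r$ to the resulting perturbation. ∎

## 3. Smooth perturbations: Theorem B

**Proposition 4.** *Fix $k\ge0$. Lemma 2 holds with $\|h\|_{C^k}<\delta$ in (b), with a constant $c=c_k\in(0,1)$ depending only on $k$. Consequently, Proposition 3 holds with $h\in C^k(\mathbb T)$ and $\|h\|_{C^k}<\varepsilon$.*

*Proof.* In the proof of Lemma 2, take $\eta$ supported where $|1-e(s)|\le5^{-k-1}$. Parts (a) and (c) are unaffected, so we need only estimate $u_-$ and $v$ in $C^k$.

Integrating by parts $k+2$ times shows that (2) is $O((\mu+n)^{-k-2})$. Multiplying by $n^k$ and summing over $n$ gives $\|(\varphi\chi_\mu)_-\|_{C^k}=O(\mu^{-1})$. Hence $\|u_-\|_{C^k}=O((2/5)^M)$.

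By the Leibniz rule and the choice of $\eta$, we have $\|\eta F\|_{C^k}=O(M^k5^{-(k+1)M})$. The derivatives of $\sigma$ on $[0,1]$ are $O(5^M)$, so the chain rule gives
$$\|v\|_{C^k}=O\big(5^{kM}\cdot M^k5^{-(k+1)M}\big)=O(M^k5^{-M}).$$

Both bounds tend to $0$. The proof of Proposition 3 is unchanged, except that $\sum_j h_j$ now converges in $C^k$. ∎

**Proof of Theorem B.** Apply Proposition 4 with only one nonzero $f_j$. It shows that the closure of $\mathrm{PLA}\cap C^k(\mathbb T)$ in $C^k(\mathbb T)$ contains $\mathcal D$. This closure is a translation-invariant linear space. By a partition of unity it contains $C^\infty(\mathbb T)$, so it is all of $C^k(\mathbb T)$. ∎

The same argument recovers the result from which [5] deduces Theorem B, though not the sharp rate of decay found in [4].

**Corollary 5** ([4]). *There is $g\in\mathrm{PLA}\cap C^\infty(\mathbb T)$ with $\hat g(n)\ne0$ for some $n<0$.*

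*Proof.* Take $f_1\in\mathcal D$ with $\hat f_1(-1)=1$. Put $f_j=0$ for $j>1$, and let $\varepsilon=1$. Choose $k_j\to\infty$ so slowly that $\sum_jc_{k_j}=\infty$, and use the $C^{k_j}$ version of Lemma 2 at step $j$ of (3).

The sets $K_j$ now decrease, and $|K_{j+1}|\le\prod_{i\le j}(1-c_{k_i})\to0$. Together with (c), this shows that (4) still holds almost everywhere. Hence $g=f_1-h\in\mathrm{PLA}$ as before. The series $h=\sum_j h_j$ converges in every $C^k$, and $\|h\|_\infty<1$ gives $\hat g(-1)\ne0$. ∎

## 4. Uniformly convergent perturbations: Theorem C

Let $U$ be the Banach space of continuous functions on $\mathbb T$ for which both halves of the Fourier series converge uniformly, with norm
$$\|v\|_U=\sup_{a<b}\ \sup_x\Big|\sum_{a\le n<b}\hat v(n)e(nx)\Big| .$$
We have $\|v\|_\infty\le\|v\|_U$. Also $C^2(\mathbb T)\subset U$, with $\|v\|_U\le\sum_n|\hat v(n)|\le C\|v\|_{C^2}$.

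We will alter the remainder $r$ in (5) so that it becomes small in $U$. This is a form of Menshov's correction theorem (compare [2, 8]), and the same quadratic phase proves it directly.

**Lemma 6.** *There is an absolute constant $A>0$ such that, for each $\varphi\in\mathcal D$,*
$$\|\varphi\chi_\mu\|_U\le A\|\varphi\|_\infty$$
*for all real $\mu$ with $|\mu|$ sufficiently large, depending on $\varphi$.*

*Proof.* We may assume $\varphi\ne0$ and, by complex conjugation, $\mu\ge1$. Extend $\varphi$ by zero to $\mathbb R$, and let $x\in[0,1]$. Summing the geometric series and substituting $t=x-s$ gives
$$\sum_{a\le n<b}\widehat{\varphi\chi_\mu}(n)e(nx)=e(\mu x^2)\int_{-1}^1G(x,s)\,e(\mu s^2)\,\frac{e(\beta s)-e(\gamma s)}{s}\,ds,$$
where
$$G(x,s)=\frac{s\,\varphi(x-s)}{1-e(s)},\qquad\beta=a-2\mu x,\qquad\gamma=b-2\mu x .$$

The function $G$ is smooth on $[0,1]\times[-1,1]$, because the singularity at $s=0$ is removable and $\varphi(x-s)=0$ for $s$ near $\pm1$. Write $G(x,s)=G(x,0)+sW(x,s)$ with $W$ smooth. By (1), the term containing $W$ contributes $O(\mu^{-1/2})$, uniformly in $x$, $a$ and $b$. This is at most $\|\varphi\|_\infty$ for large $\mu$.

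By parity, the other term contributes $2i\,G(x,0)\big(I(\beta)-I(\gamma)\big)$ to the integral, where
$$I(\beta)=\int_0^1e(\mu s^2)\frac{\sin2\pi\beta s}{s}\,ds=\int_0^{\sqrt\mu}e(y^2)\frac{\sin\tau y}{y}\,dy,\qquad\tau=\frac{2\pi\beta}{\sqrt\mu}.$$
Since $|G(x,0)|=|\varphi(x)|/2\pi$, it remains to bound $I$ by an absolute constant. This is an elementary case of an estimate of Stein and Wainger [9], and we check it directly.

On $[0,1]$, replacing $e(y^2)$ by $1$ costs at most $\int_0^12\pi y\,dy=\pi$ and leaves the bounded integral $\int_0^\tau\frac{\sin y}{y}\,dy$. On $[1,\sqrt\mu]$, write the sine in terms of exponentials and apply (1) with $w(y)=1/y$. For this weight, $|w(\sqrt\mu)|+\int_1^{\sqrt\mu}|w'|=1$. ∎

**Proof of Theorem C.** For $j\ge1$ choose $H_j\in C^\infty(\mathbb T)$ with mean zero and equal to $1$ outside a closed arc $I_j$ of length $2^{-j}$. Put $B_j=\sum_l|\hat H_j(l)|$.

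Take the decomposition (5). The function $r$ is continuous and vanishes at $0\in\mathbb T$, so it is a uniform limit of functions in $\mathcal D$. Telescoping a sufficiently fast approximating sequence gives
$$r=\sum_{j\ge0}r_j,\qquad r_j\in\mathcal D,\qquad AB_j\|r_j\|_\infty<2^{-j-1}\varepsilon\quad(j\ge1).$$
For $j\ge1$ put
$$v_j(t)=r_j(t)\,H_j(\mu_jt^2+\alpha_j)=\sum_{l\ne0}\hat H_j(l)\,e(l\alpha_j)\,r_j(t)\chi_{l\mu_j}(t).$$

First choose $\mu_j$ so large that Lemma 6 applies to $r_j$ whenever $|\mu|\ge\mu_j$. Then $\|v_j\|_U\le AB_j\|r_j\|_\infty$ for every $\alpha_j$. Hence $v=\sum_{j\ge1}v_j$ belongs to $U$, and $\|v\|_U<\varepsilon/2$.

Next use Fubini's theorem to choose $\alpha_j$ so that the closed set
$$\{t\in[0,1]:\mu_jt^2+\alpha_j\in I_j \pmod 1\}$$
has measure at most $2^{-j}$. This set contains the support of $r_j-v_j\in\mathcal D$. Therefore
$$f-v=r_0+\sum_{j\ge1}(f_j+r_j-v_j)\quad\text{a.e.}$$
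satisfies the hypothesis of Proposition 3.

Proposition 4 with $k=2$ now gives $f-v=g+h$, where $g\in\mathrm{PLA}$, $h\in U$ and $\|h\|_U<\varepsilon/2$. Add the Fourier series of $v+h$ to the power series representing $g$. The resulting series converges to $f$ almost everywhere. Its negative part is that of $v+h$, so it converges uniformly and its partial sums are bounded by $\|v+h\|_U<\varepsilon$. ∎

## References

The references are for credit and comparison only; no proof above depends on them.

1. S. Charpentier, N. Espoullier and R. Zarouf, *Simultaneous polynomial approximation in Beurling–Sobolev spaces via Blaschke products*, arXiv:2602.06798 (2026).
2. S. V. Kislyakov, *Quantitative aspect of correction theorems*, Zap. Nauchn. Sem. LOMI **92** (1979), 182–191.
3. G. Kozma and A. Olevskiĭ, *Menshov representation spectra*, J. Anal. Math. **84** (2001), 361–393.
4. G. Kozma and A. Olevskiĭ, *Analytic representation of functions and a new quasi-analyticity threshold*, Ann. of Math. **164** (2006), 1033–1064.
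5. G. Kozma and A. Olevskiĭ, *Is PLA large?*, Bull. London Math. Soc. **39** (2007), 173–180; arXiv:math/0510130.
6. G. Kozma and A. Olevskiĭ, *Perturbing PLA*, J. Anal. Math. **121** (2013), 279–298.
7. T. W. Körner, *On the representation of functions by trigonometric series*, Ann. Fac. Sci. Toulouse Math. (6) **S5** (1996), 77–119.
8. A. M. Olevskiĭ, *Modifications of functions and Fourier series*, Russian Math. Surveys **40**:3 (1985), 181–224.
9. E. M. Stein and S. Wainger, *The estimation of an integral arising in multiplier transformations*, Studia Math. **35** (1970), 101–104.
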